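# On the structure of Selmer groups of abelian varieties over function fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be an abelian variety over a global function field of characteristic $p$. We study its dual Selmer group over large $\mathbb Z_p^d$-extensions ramified at places of good ordinary reduction, including those in the Carlitz–Hayes cyclotomic towers. Away from the prime $p$ and up to pseudo-isomorphism, we prove the following.

1. The module is semisimple. If the endomorphism ring of $A$ is commutative, it is cyclic with squarefree characteristic ideal.
2. Abelian varieties with no common isogeny factor have coprime characteristic ideals.

The main tool is a lower bound for the number of obstructions to deforming Selmer classes at characters of infinite order.

## 1. Introduction

### 1.1. The main results

A main conjecture computes the product of the elementary divisors of an Iwasawa module. In this paper we determine, away from $p$, how that product breaks up for abelian varieties over large ramified towers of function fields.

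Let $K$ be a global function field of any characteristic $p$. Let $A/K$ be an abelian variety, and let $S$ be a finite non-empty set of places where $A$ has good ordinary reduction. Nothing is assumed at the other places.

Write $K_S$ for the maximal abelian pro-$p$ extension of $K$ unramified outside $S$. Fix a subextension $\mathcal L/K$ such that $\operatorname{Gal}(K_S/\mathcal L)$ is finitely generated over $\mathbb Z_p$. One example is $K_S$ itself. Another is the cyclotomic tower of Carlitz and Hayes, namely the largest subfield of $K_S$ in which a given place $\infty\notin S$ splits completely.

For a $\mathbb Z_p^d$-extension $L/K$ inside $\mathcal L$, put $\Gamma=\operatorname{Gal}(L/K)$ and $\Lambda=\mathbb Z_p[[\Gamma]]$. Let $X_p(A/L)$ be the Pontryagin dual of $\operatorname{Sel}_{p^\infty}(A/L)$. It is finitely generated over $\Lambda$ [Ta1, Theorem 5], and we let $c_{A/L}$ generate its characteristic ideal. A statement holds for *large* $L$ if there is a $\mathbb Z_p^{d_0}$-extension $L_0\subset\mathcal L$ such that it holds whenever $L\supset L_0$.

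**Theorem 1.1.** *For large $L$, the module $X_p(A/L)$ is torsion and has the following property. Let $\mathfrak p\neq(p)$ be a height one prime in its support, with residue field $k(\mathfrak p)$. Then $X_p(A/L)_{\mathfrak p}$ is killed by $\mathfrak p$, and it is an absolutely simple module over $\operatorname{End}_K(A)\otimes k(\mathfrak p)$.*

So the only multiplicities are those forced by the endomorphisms of $A$. Two consequences are immediate, the second by applying the theorem to $A\times B$. Here $\sim$ denotes pseudo-isomorphism.

**Corollary 1.2.** *Assume that $\operatorname{End}_K(A)$ is commutative. For large $L$, write $c_{A/L}=p^\mu f$ with $p\nmid f$. Then $f$ is squarefree and*
$$X_p(A/L)\sim\Lambda/(f)\oplus\bigoplus_j\Lambda/(p^{\mu_j}),\qquad \sum_j\mu_j=\mu .$$

**Corollary 1.3.** *Let $B/K$ also have good ordinary reduction on $S$, and assume $\operatorname{Hom}_K(A,B)=0$. For large $L$, the greatest common divisor of $c_{A/L}$ and $c_{B/L}$ is a power of $p$.*

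There is also a statement in one variable. The $\mathbb Z_p$-extensions inside $L$ are parametrized by $\mathbb P^{d-1}(\mathbb Q_p)$.

**Theorem 1.4.** *Let $L$ be large. For all $\mathbb Z_p$-extensions $L_1\subset L$ outside a set of measure zero, $X_p(A/L_1)$ is torsion and satisfies the conclusion of Theorem 1.1 at every prime which divides neither $p$ nor any $\gamma^{p^n}-1$. Here $\gamma$ generates $\operatorname{Gal}(L_1/K)$.*

Some restriction on the tower is necessary. The appendix of [LLTT] gives $\mathbb Z_p$-extensions for which the module is not even torsion.

#### 1.1.1. Motivation: the semisimplicity conjecture

For an ordinary elliptic curve over the cyclotomic $\mathbb Z_p$-extension of a number field, Greenberg conjectured that $\Gamma$ acts semisimply on $\mathbb Q_p\otimes X_p$ [Gr, §1]. At the trivial character this is a question about the non-degeneracy of $p$-adic heights [Sch, PR]. The zeros of infinite order do not come from rational points, and little is known about them.

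Over function fields, Lai, Longhi, Tan and Trihan [LLTT] proved an algebraic functional equation and two cases of the main conjecture. These concern constant ordinary abelian varieties in ramified towers, and semistable abelian varieties in the arithmetic tower. Later work treats non-commutative unramified towers [TV] and the Carlitz tower [ABBL]. For ordinary elliptic curves in ramified towers, Tan has constructed the $p$-adic $L$-function [Ta3], and the semistable main conjecture is known under a hypothesis on $\mu$ [TTT]. Papanikolas studied the non-degeneracy of canonical heights of points on elliptic curves [Pap].

Wherever the main conjecture is known, Corollary 1.2 recovers the module, away from $p$, from the $p$-adic $L$-function. For instance, if $A$ is constant, ordinary and simple, the Stickelberger element $\theta_{A,L}$ of [LLTT] is squarefree up to a power of $p$ for large $L$.

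The point of Theorem 1.1 is its second assertion. When $L$ contains the arithmetic extension, the first is already in [OT] and [Ta2].

### 1.2. A closer look at the proof

#### 1.2.1. Part 1: Selmer groups at a character

We describe flat cohomology by explicit Galois cochains, using the Serre–Tate pairing of the generic fibre in the spirit of Voloch [Vo]. We then identify the fibres and first-order neighbourhoods of $X_p(A/L)$ with twisted Selmer groups. The deepest inputs are theorems of de Jong, Tsuzuki and D'Addezio on the $p$-divisible group of $A$ and its isocrystal.

#### 1.2.2. Part 2: obstructions and structure

A repeated factor of $c_{A/L}$ not explained by endomorphisms would give Selmer classes that deform in too many directions. The obstruction to deforming a class is detected by a height, which we compute with mixed extensions as in Nekovář [Ne].

A linear relation among these heights forces an element that is a priori fixed by one decomposition group to be fixed by the whole Galois group. Kummer theory in the style of Ribet [Ri] rules this out. For overconvergent isocrystals, a related passage from local to global monodromy appears in [DvH]. Our characters are in general not overconvergent.

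#### 1.2.3. What is not proved

We obtain nothing on the finiteness of Tate–Shafarevich groups, which remains the central problem of the subject. The method needs ramification, so it does not give semisimplicity over the arithmetic extension alone. It says nothing about the $\mu$-part, and it does not bound $L_0$.

## 2. Settings

Write $G_F$ for the absolute Galois group of a field $F$, and put $G=G_K$. For each place $w$ fix an embedding $K^s\subset K_w^s$, with decomposition group $G_w$. Cohomology of group schemes is flat cohomology.

### 2.1. Iwasawa modules and characters

We give $X_p(A/L)$ the contragredient action of $\Gamma$, and write $\lambda\mapsto\lambda^\sharp$ for the involution induced by $\gamma\mapsto\gamma^{-1}$. Recall that $c_{A/L}$ is the greatest common divisor of the Fitting ideal of $X_p(A/L)$.

Let $E/\mathbb Q_p$ be finite, with ring of integers $\mathcal O$, and put $\Lambda_E=E\otimes\Lambda$. Continuous characters $\chi:\Gamma\to\overline{\mathbb Q}_p^\times$ are the $\overline{\mathbb Q}_p$-points of $\operatorname{Spec}\Lambda_E$. When finitely many characters are in play, we enlarge $E$ to contain their values. This changes none of the dimensions and codimensions below.

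We call $\chi$ *admissible* if it is ramified at every place of $S$. If all inertia groups $I_v\subset\Gamma$, $v\in S$, have rank at least $2$, the other characters form a closed set of codimension at least $2$.

By Weierstrass preparation, every non-empty open subset of $\operatorname{Spec}\Lambda_E$ contains uncountably many characters. If $d\ge2$, so does every non-empty open subset of an irreducible hypersurface.

### 2.2. Class field theory

The fields $F$ we use are separable algebraic extensions of $K$, of some $K_w$, or of the completion of some $K_w^{ur}$. Put
$$\mathbb U_n(F)=F^{s\times}/p^n,\qquad \mathbb U(F)=\varprojlim\mathbb U_n(F),\qquad \mathbb U_E=\mathbb U(K)\otimes_{\mathbb Z_p}E .$$
We write these groups additively and drop $F$ when it is clear. Since $F^s/K^s$ is separable, $\mathbb U_n(K)\to\mathbb U_n(F)$ is injective. Since $p^n$ is injective on $F^{s\times}$,
$$H^0(F,\mathbb U_n)=F^\times/p^n,\qquad H^1(F,\mathbb U_n)=\operatorname{Br}(F)[p^n].$$

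Let a hat denote $p$-adic completion. Then $H^0(F,\mathbb U)=\widehat{F^\times}$. A class in $H^1(K,\mathbb U_E)$ is determined by its local invariants $\operatorname{inv}_w\in E$, which tend to zero and have sum zero. For $h\in\widehat{K_w^\times}\otimes E$ and $\rho\in\operatorname{Hom}(G_w,E)$, with the sign of the reciprocity map suitably chosen,
$$\operatorname{inv}_w\bigl(g\mapsto\rho(g)h\bigr)=\rho(\operatorname{rec}_wh).\tag{1}$$

Put $J=\prod_{v\in S}K_v^\times\times\bigoplus_{w\notin S}\mathbb Z$ and $\Pi=\operatorname{Gal}(K_S/K)$. Class field theory identifies $\Pi$ with the $p$-adic completion of $J/K^\times$. As $S\neq\emptyset$, the maps $K^\times/p^n\to J/p^n$ are injective. Hence
$$0\longrightarrow\widehat{K^\times}\longrightarrow\widehat J\xrightarrow{\ \operatorname{rec}\ }\Pi\tag{2}$$
is exact, and $\Pi$ is torsion-free. So $\Pi$ is a product of copies of $\mathbb Z_p$, and the space
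$$H_S=\operatorname{Hom}_{\rm cont}(\Pi,E)$$
separates the elements of $\Pi\otimes E$.

The inertia group of $v\in S$ in $\Pi$ is $1+\mathfrak m_v$, which has infinite rank. Therefore large $L$ satisfies the following condition.

**(L)** *Each $I_v\subset\Gamma$, $v\in S$, has rank at least $2$. Each place of bad reduction which splits completely in $L$ also does so in $\mathcal L$.*

### 2.3. Idempotents

The abelian variety $A/K$ is ordinary, since it has an ordinary fibre. Let $T=\varprojlim A[p^n](\overline K)$, and define $T'$ in the same way for the dual $A^t$. Put $V=T\otimes E$ and $V'=T'\otimes E$.

Let $\mathcal E=\operatorname{End}_K(A)$. We always take $E$ so large that $\mathcal E\otimes E=\prod_\tau M_{n_\tau}(E)$. Choose a primitive idempotent $e_\tau$ in each factor, and put
$$V_\tau=e_\tau V,\qquad V'_\tau=e_\tau^tV',\qquad X_\tau=(X_p(A/L)\otimes E)\,e_\tau .$$
Then $X_p(A/L)\otimes E\simeq\bigoplus_\tau X_\tau^{n_\tau}$. We call $\tau$ *mixed* if both $V_\tau$ and $V'_\tau$ are non-zero.

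# Part 1. Selmer groups at a character

## 3. The Serre–Tate pairing

### 3.1. Flat cohomology by Galois cochains

Let $W$ be a finite commutative group scheme over $F$, killed by $p^n$. Suppose that it is an extension of an étale group by a multiplicative one, both free over $\mathbb Z/p^n$. Over $F^s$ we have $\operatorname{Hom}(\mathbb Z/p^n,\mu_{p^n})=0$ and $\operatorname{Ext}^1_{\mathbb Z/p^n}(\mathbb Z/p^n,\mu_{p^n})=\mathbb U_n$. By Galois descent, giving $W$ is therefore the same as giving a $G_F$-equivariant pairing
$$W(\overline F)\times W^D(\overline F)\longrightarrow\mathbb U_n,$$
where $W^D$ is the Cartier dual. For the groups $A[p^n]$ we obtain the Serre–Tate pairing
$$q:T\times T'\longrightarrow\mathbb U,\qquad q(\phi x,y)=q(x,\phi^ty)\quad(\phi\in\mathcal E).$$

Let $D$ be a finite free $\mathbb Z/p^n$-module with an action of $G_F$. A class $\xi\in H^1(F,A[p^n]\otimes D)$ is an extension of $\mathbb Z/p^n$ by $A[p^n]\otimes D$. Choose a geometric point $e$ above $1$, put $a(g)=ge-e$, and let $u$ be the pairing with $e$. In this way classes correspond to pairs
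$$a\in Z^1(G_F,T\otimes D),\qquad u\in\operatorname{Hom}(T',\mathbb U)\otimes D,\qquad gu-u=q(a(g),\cdot),\tag{3}$$
modulo the pairs $(g\mapsto gt-t,\ q(t,\cdot))$ with $t\in T\otimes D$. This description commutes with restriction and with change of $D$, hence also with corestriction.

By Cartier duality, a class $\eta\in H^1(F,A^t[p^n]\otimes D')$ is likewise given by a pair $(a',u')$, with $gu'-u'=q(\cdot,a'(g))$. Up to the sign of $u'$, this is the description (3) for $A^t$. Define
$$c(g)=u(a'(g))+u'(a(g))+q(a(g),a'(g))\ \in\ \mathbb U\otimes D\otimes D'.\tag{4}$$
This is a $1$-cocycle. Up to sign, it is the cup product for the evaluation pairing of the complexes $[T\to\operatorname{Hom}(T',\mathbb U)]$ and $[T'\to\operatorname{Hom}(T,\mathbb U)]$ into $\mathbb U[-1]$. We denote its class by $\xi\cup\eta$.

### 3.2. Kummer classes

Suppose that $G_F$ acts trivially on $D$. A class is *Kummer* over $F$ if its image in $H^1(F,A)[p^n]\otimes D$ is zero.

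We shall use [Mi, I.3.8] in the following form. For $F/K_w$ algebraic, the kernel of $H^1(F,A)\to H^1(F^{ur},A)$ vanishes if $A$ has good reduction at $w$. If $F/K_w$ is unramified, this kernel is always killed by the order $\nu_w$ of the geometric component group.

**Lemma 3.2.1.** *Let $w$ be a place of good ordinary reduction, and let $F/K_w^{ur}$ be separable algebraic. Then $q$ takes values in $\widehat{\mathcal O_F^\times}$. A pair $(a,u)$ is Kummer over $F$ if and only if $a=0$ on $G_F$ and $u$ takes values in $\mathcal O_F^\times\otimes D$. If the value group of $F$ is $p$-divisible, the condition on $a$ suffices.*

*Proof.* The ring $\mathcal O_F$ is strictly henselian. Over it, $A[p^n]$ is an extension of a constant group by $\operatorname{Hom}(T',\mu_{p^n})$, which gives the assertion on $q$. The Kummer classes are those coming from $H^1(\mathcal O_F,A[p^n])$. This group is a quotient of $\operatorname{Hom}(T',\mathcal O_F^\times/p^n)$. Finally, $\mathcal O_F^\times/p^n=F^\times/p^n$ when the value group is $p$-divisible. ∎

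**Lemma 3.2.2.** *Let $F=K_w$, and let $D,D'$ be unramified. If $\xi$ and $\eta$ are Kummer over $F^{ur}$, then $\nu_w^2\,(\xi\cup\eta)=0$.*

*Proof.* First, the Kummer classes of points $P\in A(F')$ and $Q\in A^t(F')$ have product zero over any $F'$. Indeed, $Q$ defines an extension $\mathcal G$ of $A$ by $\mathbb G_m$, and $P$ lifts to $\mathcal G(F')$. The $p^n$-torsion of the resulting $1$-motive $[\mathbb Z\to\mathcal G]$ has a pairing which extends $q$, $u$ and $u'$. If $\sigma$ is its value on the two chosen points above $1$, equivariance says that $c(g)=g\sigma-\sigma$.

Now choose a finite unramified $F'/F$ trivializing $D$ and $D'$. Take a surjection $M\to D$ from a finite free $\mathbb Z[\operatorname{Gal}(F'/F)]$-module, with kernel $M_1$. The isogeny $A\otimes M_1\to A\otimes M$ has kernel $A[p^n]\otimes D$.

By hypothesis, the image of $\xi$ in $H^1(F,A\otimes M_1)$ dies over $F^{ur}$, so it is killed by $\nu_w$. Thus $\nu_w\xi$ comes from $(A\otimes M)(F)$. By Shapiro's lemma, it is the corestriction of a Kummer class over $F'$. The restriction of $\nu_w\eta$ to $F'$ is Kummer, and the projection formula concludes. ∎

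**Lemma 3.2.3.** *Let $F$ be a finite separable extension of the completion of $K_w^{ur}$ over which $A$ is semistable. Let $u:T'\to\mathbb U(F)$ be $G_F$-equivariant, and suppose that $(0,u)$ is Kummer modulo every $p^n$. Then $u((g-1)T')=0$ for all $g\in G_F$.*

*Proof.* The map $u$ is a compatible system of classes $x_n\in H^1(F,A[p^n]^0)$.

We use Raynaud's uniformization $A=\widetilde A/Y$ [FC, Chapters II and III]. Here $\widetilde A$ is an extension over $\mathcal O_F$ of an abelian scheme $B$ by a split torus, and $\widetilde A(F)\to A(F)$ is onto. There is an exact sequence
$$0\to\widetilde A[p^n]\to A[p^n]\to Y/p^n\to0,$$
whose connecting map is the Kummer map on $Y\subset\widetilde A(F)$. It follows that $x_n$ is already Kummer for $\widetilde A$.

The group $A[p^n]^0$ is the kernel of the iterated Frobenius $\operatorname{Fr}^n$ on $\widetilde A_F$. So the image of $x_n$ in $H^1(F,B[\operatorname{Fr}^n])$ comes from a point of $B^{(p^n)}(\mathcal O_F)$. As the residue field is perfect, this point can be taken in the formal group.

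Let $\mathcal F$ be the quotient of the formal group of $B$ by its maximal multiplicative subgroup. The image of $x_n$ in $H^1(F,\mathcal F[\operatorname{Fr}^n])$ has the form $\delta_n(P_n)$, with $P_n\in\mathcal F^{(p^n)}(\mathfrak m_F)$ and $\delta_n$ the connecting map. Compatibility gives
$$\delta_n(P_n)=\delta_n(\operatorname{Ver}^mP_{n+m})\qquad(m\ge0),$$
where $\operatorname{Ver}$ is the Verschiebung.

On the tangent space of the special fibre of $\mathcal F$, the Verschiebung is nilpotent. So a fixed iterate sends points with coordinates in $\mathfrak m_F^i$ to points with coordinates in $\mathfrak m_F^{i+1}$. Hence $\operatorname{Ver}^mP_{n+m}\to0$. The kernel of $\delta_n$ consists of the points whose coordinates are $p^n$-th powers, and it is closed. Therefore $\delta_n(P_n)=0$.

Thus $x_n$ comes from the maximal multiplicative subgroup of $\widetilde A[p^n]$ over $\mathcal O_F$. Equivalently, $u$ modulo $p^n$ factors through the character group of this subgroup. On that character group $G_F$ acts trivially. ∎

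### 3.3. The Galois modules $V_\tau$

Let $\mathcal M$ be the contravariant Dieudonné $F$-isocrystal of $A$ on its locus of good ordinary reduction. It is overconvergent, and its unit-root subobject corresponds to the dual of $T\otimes\mathbb Q_p$. We need the following known results.

- The algebra $\mathcal E\otimes\mathbb Q_p$ is the endomorphism algebra of $A[p^\infty]$ up to isogeny [dJ]. It gives all endomorphisms of $\mathcal M$, and $\mathcal M$ is a semisimple overconvergent $F$-isocrystal [Pá].
- The $G$-module $T\otimes\mathbb Q_p$ is semisimple [DA].
- For irreducible overconvergent $F$-isocrystals with constant slopes on a curve, every isomorphism between their minimal slope subobjects extends to an isomorphism between them [Ts2]; see also [DA].
- A unit-root $F$-isocrystal on a curve is overconvergent if it has finite local monodromy [Ts1]. The functor from overconvergent to convergent $F$-isocrystals is fully faithful [Ke].

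**Proposition 3.3.1.**

1. *The non-zero $V_\tau$ are absolutely irreducible and pairwise non-isomorphic. So are the non-zero $V'_\tau$.*
2. *If $\tau$ is mixed, then $q$ is non-zero on $V_\tau\times V'_\tau$. Moreover, for each of $V_\tau$ and $V'_\tau$ there is a place whose inertia group acts with infinite image.*

*Proof.* (1) Let $e$ be a primitive idempotent of $\mathcal E\otimes\mathbb Q_p$ with $e(T\otimes\mathbb Q_p)\ne0$. By [Ts2], every automorphism of this $G$-module comes from the division algebra $e(\mathcal E\otimes\mathbb Q_p)e$. The same then holds for every endomorphism, so the module, being semisimple, is irreducible. Again by [Ts2], idempotents in different simple factors give non-isomorphic modules.

Hence $\mathcal E\otimes\mathbb Q_p\to\operatorname{End}_G(T\otimes\mathbb Q_p)$ is onto. Extending scalars to $E$ gives the claim for $A$, and the same argument applies to $A^t$.

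(2) Take a primitive idempotent $e$ in the simple factor of $\mathcal E\otimes\mathbb Q_p$ below $\tau$. Then $eA[p^\infty]$ has non-zero étale and multiplicative parts.

The elements $\phi\in\mathcal E\otimes E$ with $q(\phi\,\cdot,\cdot)=0$ form a two-sided ideal defined over $\mathbb Q_p$. If it contained $e_\tau$, it would contain $e$. The connected-étale sequence of $eA[p^\infty]$ would then split up to isogeny. This is impossible, because its endomorphism algebra is a division algebra.

Similarly, if every inertia group had finite image on $V_\tau$, the same would hold on $e(T\otimes\mathbb Q_p)$. The unit-root subobject of the corresponding irreducible factor of $\mathcal M$ would then be a proper non-zero overconvergent subobject, which is absurd. For $V'_\tau$, use $A^t$. ∎

## 4. Twisted Selmer groups

### 4.1. The control theorems

Let $R$ be $E$ or $E[\epsilon]$, where $\epsilon^2=0$. Let $\kappa:\Gamma\to R^\times$ be a character whose reduction $\chi:\Gamma\to E^\times$ is admissible. Choose an order $R^\circ\subset R$ containing $\kappa(\Gamma)$, and let $D_n=R^\circ/p^n$ with $G$ acting through $\kappa$. The elements of
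$$\mathbb Q_p\otimes\varprojlim H^1(K,A[p^n]\otimes D_n)$$
are the classes of continuous pairs (3) with coefficients in $R$.

Let $\operatorname{Sel}(A,\kappa)$ be the subspace defined by two conditions:

- for $w\notin S$, the class is Kummer over $K_w^{ur}$;
- for $v\in S$, the restriction of $a$ to $G_v$ is a coboundary.

The first condition is insensitive to denominators, since $\varprojlim H^1(K_w^{ur},A)[p^n]$ is torsion-free. The definition depends only on $\kappa$ as a character of $G$. We put
$$\operatorname{Sel}_\tau(\chi)=e_\tau\operatorname{Sel}(A,\chi),\qquad \operatorname{Sel}'_\tau(\chi^{-1})=e_\tau^t\operatorname{Sel}(A^t,\chi^{-1}).$$

The next two propositions are variants of Tan's control and specialization theorems [Ta1, Ta2].

**Proposition 4.1.1.** *There is an isomorphism $\operatorname{Hom}_\Lambda(X_p(A/L),R)\simeq\operatorname{Sel}(A,\kappa)$, compatible with $\mathcal E$ and with the reduction $E[\epsilon]\to E$.*

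*Proof.* The left side is $\mathbb Q_p\otimes\varprojlim(\operatorname{Sel}_{p^\infty}(A/L)[p^n]\otimes D_n)^\Gamma$. Consider the maps
$$H^1(K,A[p^n]\otimes D_n)\to\bigl(H^1(L,A[p^n])\otimes D_n\bigr)^\Gamma\to\bigl(H^1(L,A[p^\infty])[p^n]\otimes D_n\bigr)^\Gamma .$$
Their kernels and cokernels are subquotients of groups $H^i(\Gamma,Z\otimes D_n)$, with $Z$ a subquotient of $A(L)[p^\infty]$.

Take $v\in S$ and $\gamma\in I_v$ with $\chi(\gamma)\neq1$. This element acts trivially on $Z$. So these groups are killed by $\kappa(\gamma)-1$, hence by a fixed power of $p$. It remains to compare the local conditions.

For $w\notin S$, being Kummer over $L_w$ and being Kummer over $K_w^{ur}$ agree up to the factor $\nu_w$, which is almost always $1$.

For $v\in S$, the value group of $L_v$ is $p$-divisible. By Lemma 3.2.1, a class is Kummer over $L_v$ exactly when $a$ vanishes on $G_{L_v^{ur}}$. The group $\operatorname{Gal}(L_v^{ur}/K_v)$ is abelian, and it contains an element acting on $T\otimes R$ by a scalar $\kappa(\gamma)$ with $\kappa(\gamma)-1$ invertible. Its cohomology with coefficients in $T\otimes R$ therefore vanishes. So the condition says exactly that $a|_{G_v}$ is a coboundary. ∎

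**Proposition 4.1.2.** *Let $L\subset L'\subset\mathcal L$, with $L$ satisfying* **(L)**. *Then the image of $c_{A/L'}$ in $\Lambda$ divides $c_{A/L}$.*

*Proof.* Fitting ideals commute with base change. So it is enough to show that the map from the $\Psi$-coinvariants of $X_p(A/L')$ to $X_p(A/L)$ is a pseudo-isomorphism, where $\Psi=\operatorname{Gal}(L'/L)$. The duals of its kernel and cokernel are built from subquotients of the groups $H^i(\Psi,A(L')[p^\infty])$ and of the product of the local kernels
$$\ker\bigl(H^1(L_w,A)\to H^1(L'_w,A)\bigr)[p^\infty].$$

Every $I_v$, $v\in S$, acts trivially on the first groups. Outside $S$ the local kernels vanish, because either the reduction is good or $L'_w=L_w$.

If $w$ lies above $v\in S$, Lemma 3.2.1 embeds the $p^n$-torsion of the local kernel in $\operatorname{Hom}(\operatorname{Gal}(L_w'^{\,ur}/L_w^{ur}),T/p^n)$. On this group $I_v$ acts trivially. By **(L)**, the ideal $(\gamma-1:\gamma\in I_v)$ has height at least $2$. So the kernel and cokernel are pseudo-null. ∎

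### 4.2. Duality

We need a version of the algebraic functional equation that concerns supports and respects idempotents. The annihilator argument below is modelled on [LLTT, §6.2].

**Proposition 4.2.1.** *Let $\chi$ be admissible. If $\operatorname{Sel}_\tau(\chi)\ne0$, then $\operatorname{Sel}'_\tau(\chi^{-1})\neq0$.*

*Proof.* We use two dualities for a finite Galois extension $F/K$. Both are compatible with $\mathcal E$ and $\operatorname{Gal}(F/K)$.

First, the Cassels–Tate pairing puts the quotients of $\operatorname{Sel}_{p^\infty}(A/F)$ and $\operatorname{Sel}_{p^\infty}(A^t/F)$ by their divisible parts in perfect duality. See [Mi, III.9.5] and [LLTT, §§4.3, 5.3].

Second, the rational Tate modules $V_p$ of these two Selmer groups are dual as modules. Indeed, when $A/F$ is semistable, the comparison with crystalline cohomology in [KT, §§2.5, 3.3], recalled in [LLTT, §8], gives a natural exact sequence
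$$0\to V_p\operatorname{Sel}_{p^\infty}(A/F)\to H\xrightarrow{1-\varphi}H\to\operatorname{Hom}\bigl(V_p\operatorname{Sel}_{p^\infty}(A^t/F),\mathbb Q_p\bigr)\to0,$$
with $H$ finite-dimensional. The algebra $\mathcal E\otimes\mathbb Q_p[\operatorname{Gal}(F/K)]$ is semisimple, so the two ends are isomorphic. For general $F$, pass to a larger field and take invariants.

Now suppose that $\operatorname{Sel}'_\tau(\chi^{-1})=0$. Apply Proposition 4.1.1 and Nakayama's lemma to $A^t$. We find $\lambda\in\mathcal O[[\Gamma]]$ with $\chi(\lambda)\ne0$, and a non-zero integral multiple $e$ of $e_\tau$, such that $\lambda e^t$ kills $\operatorname{Sel}_{p^\infty}(A^t/L)\otimes\mathcal O$.

Multiply $\lambda$ by $\gamma-1$, where $\gamma\in I_v$ for some $v\in S$ and $\chi(\gamma)\ne1$. This factor kills the kernel of restriction from every finite layer $F\subset L$. So $\lambda e^t$ now kills every $\operatorname{Sel}_{p^\infty}(A^t/F)\otimes\mathcal O$.

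By the two dualities, $(\lambda^\sharp e)^2$ kills every $\operatorname{Sel}_{p^\infty}(A/F)\otimes\mathcal O$. Hence $\lambda^2$ kills $X_\tau$, and $\operatorname{Sel}_\tau(\chi)=0$. ∎

### 4.3. The étale part of a Selmer class

**Proposition 4.3.1.** *Let $\chi$ be admissible and $V_\tau\ne0$. If $(a,u)$ represents a non-zero class of $\operatorname{Sel}_\tau(\chi)$, then $a$ is not a coboundary. The same holds for $\operatorname{Sel}'_\tau(\chi^{-1})$ when $V'_\tau\neq0$.*

*Proof.* Otherwise the class is represented by $(0,u)$, where $u:V'_\tau(\chi^{-1})\to\mathbb U_E$ is a non-zero $G$-map. So $\tau$ is mixed, and $u$ is injective by Proposition 3.3.1(1).

By Proposition 3.3.1(2), inertia at some place $w$ has infinite image on $V'_\tau$. Necessarily $w\notin S$, so $\chi$ is unramified at $w$ and the class is Kummer over $K_w^{ur}$. Apply Lemma 3.2.3 to the coordinates of $u$ in a $\mathbb Q_p$-basis of $E$. It shows that $u$ kills $(g-1)V'_\tau$ for all $g$ in an open subgroup of inertia. This contradicts injectivity. ∎

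# Part 2. Obstructions and structure

## 5. The obstruction theorem

### 5.1. The statement

Let $\chi$ be admissible. A class $\xi\in\operatorname{Sel}(A,\chi)$ *lifts along* $\rho\in H_S$ if it is the reduction of a class in $\operatorname{Sel}(A,\chi(1+\epsilon\rho))$. Put
$$r(\chi)=\sum_\tau\dim_E\operatorname{Sel}_\tau(\chi),\qquad H(\chi)=\{\rho\in H_S:\text{ every class lifts along }\rho\}.$$

Fix a representative $(a,u)$ of $\xi$. Consider the triples $(\rho,a_1,u_1)$ for which $(a+\epsilon a_1,u+\epsilon u_1)$ represents a lift along $\rho$. They satisfy linear conditions, so they form a vector space $\mathcal D_\xi$. In particular, $H(\chi)$ is a subspace of $H_S$.

A finite set $\Sigma$ of admissible characters is *in general position* if the non-zero modules among
$$V_\tau(\chi),\quad V'_\tau(\chi^{-1})\qquad(\text{all }\tau,\ \chi\in\Sigma)$$
are pairwise non-isomorphic and have determinants of infinite order.

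By Proposition 3.3.1(1) and a comparison of determinants, only countably many admissible characters of a given $\Gamma$ cannot be added to such a set. So every uncountable set of admissible characters of $\Gamma$ contains arbitrarily large subsets in general position.

**Theorem 5.1.1.** *If $\Sigma$ is in general position, then $\bigcap_{\chi\in\Sigma}H(\chi)$ has codimension at least $\sum_{\chi\in\Sigma}r(\chi)$ in $H_S$.*

The proof is given in §5.3.

### 5.2. The height

Fix $v_0\in S$. Since $\chi$ is ramified at $v_0$ and $V$ is not, each $\xi\in\operatorname{Sel}(A,\chi)$ has a unique representative $(a,u)$ with $a=0$ on $G_{v_0}$. Likewise each $\eta\in\operatorname{Sel}(A^t,\chi^{-1})$ has a unique such representative $(a',u')$. Let $c_{\xi,\eta}:G\to\mathbb U_E$ be the cocycle (4) formed with them. It is bilinear in $(\xi,\eta)$.

**Proposition 5.2.1.** *There exist $\sigma\in\mathbb U_E$ and $h\in\widehat J\otimes E$ such that:*

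1. *$c_{\xi,\eta}(g)=g\sigma-\sigma$ for all $g\in G$;*
2. *the component of $h$ at $v_0$ is $-\sigma$;*
3. *$\rho(\operatorname{rec}h)=0$ whenever $\xi$ lifts along $\rho$.*

*Proof.* Write $c=c_{\xi,\eta}$. For $v\in S$ there are unique $t,t'$ with $a(g)=gt-t$ and $a'(g)=gt'-t'$ on $G_v$. Put
$$\sigma_v=u(t')+u'(t)-q(t,t').\tag{5}$$
Expanding with (3) gives $c(g)=g\sigma_v-\sigma_v$ on $G_v$. Note that $\sigma_{v_0}=0$.

Outside $S$, the local invariants of $c$ vanish by Lemma 3.2.2. So $c$ is a global coboundary, and we choose $\sigma$ as in assertion 1. For $v\in S$ set
$$h_v=\sigma_v-\sigma\in\widehat{K_v^\times}\otimes E .$$

Take $(\rho,a_1,u_1)\in\mathcal D_\xi$. Pairing the lift with $(a',u')$ as in (4) gives a cocycle $c+\epsilon c_1$, for the action on $\mathbb U_E[\epsilon]$ twisted by $1+\epsilon\rho$. Subtracting the coboundary of $\sigma$ leaves $\epsilon\,o$, where
$$o(g)=c_1(g)-\rho(g)\,g\sigma .$$
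Thus $o$ is a cocycle with values in $\mathbb U_E$, and it depends linearly on the element of $\mathcal D_\xi$. We compute its local invariants.

*Places $v\in S$.* Apply (5) to the lift. It shows that $c+\epsilon c_1$ is, on $G_v$, the coboundary of an element $\sigma_v+\epsilon s$. Therefore $o(g)=\rho(g)h_v+gs-s$ on $G_v$. By formula (1),
$$\operatorname{inv}_v(o)=\rho(\operatorname{rec}_vh_v).$$

*Good ordinary places $w\notin S$.* By Lemma 3.2.1, the cochains $c$ and $c_1$ vanish on inertia and take values in the completed units of $K_w^{ur}$, tensored with $E$. So $\sigma$ is fixed by inertia.

Let $\varpi_w$ be a uniformizer, and put $\operatorname{Fr}_w=\operatorname{rec}_w\varpi_w$ and $m_w=-\operatorname{ord}_w\sigma$. Then $o$ differs from $g\mapsto m_w\rho(g)\varpi_w$ by an unramified cocycle with values in units. Such a cocycle has trivial class. Hence
$$\operatorname{inv}_w(o)=m_w\,\rho(\operatorname{Fr}_w).\tag{6}$$
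Moreover $m_w\to0$. Indeed, after clearing denominators and reducing modulo $p^n$, the element $\sigma$ is represented by finitely many elements of $K^{s\times}$. At almost all places these are units in an unramified extension.

*The finitely many remaining places $w$.* Suppose $\rho(\operatorname{Fr}_w)=0$. Then $\rho$ vanishes on $G_w$, so $(a_1,u_1)$ is a class over $K_w$. It is Kummer over $K_w^{ur}$, and $o|_{G_w}$ is its product with $\eta$. Lemma 3.2.2 gives $\operatorname{inv}_w(o)=0$.

So the linear form $\operatorname{inv}_w(o)$ on $\mathcal D_\xi$ is a multiple of the linear form $\rho(\operatorname{Fr}_w)$. Choose $m_w\in E$ for which (6) holds on $\mathcal D_\xi$.

Put $h=((h_v)_{v\in S},(m_w)_{w\notin S})$. It does not depend on the lift, and it satisfies assertion 2. Finally,
$$\rho(\operatorname{rec}h)=\sum_w\operatorname{inv}_w(o)=0 .\qquad∎$$

### 5.3. Independence of heights

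**Proposition 5.3.1.** *Let $\Sigma$ be in general position, and let $\mathcal T$ be a non-empty set of pairs $i=(\tau,\chi)$ with $\chi\in\Sigma$. For each $i\in\mathcal T$, let $\xi_i\in\operatorname{Sel}_\tau(\chi)$ and $\eta_i\in\operatorname{Sel}'_\tau(\chi^{-1})$ be non-zero. Then the function $\sum_ic_{\xi_i,\eta_i}$ is not identically zero on $G$.*

*Proof.* Put
$$M=\bigoplus_{(\tau,\chi)\in\mathcal T}\bigl(V_\tau(\chi)\oplus V'_\tau(\chi^{-1})\bigr).$$
Its non-zero summands are irreducible and pairwise non-isomorphic. Let $N$ be the kernel of the action of $G$ on $M$.

The Lie algebra $\mathfrak g$ of $G/N$ acts faithfully and semisimply on $M$, so it is reductive. Also $M^{\mathfrak g}=0$, because each summand is irreducible with determinant of infinite order. Hence $H^1(\mathfrak g,M)=0$ by [HS], and $H^1(G/N,M)=0$ by [La, V.2.4.10].

The normalized cocycles $a_i,a'_i$ restrict to a homomorphism $\alpha:N\to M$. The $E$-span of its image is stable under $G$. By Proposition 4.3.1 and the vanishing just proved, this span projects non-trivially to every non-zero summand. So it is all of $M$.

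On $N$ we have $\sum_ic_{\xi_i,\eta_i}=\Phi\circ\alpha$, where
$$\Phi\bigl((x_i,y_i)_i\bigr)=\sum_i\bigl(u_i(y_i)+u'_i(x_i)\bigr)+\sum_iq(x_i,y_i).$$
Suppose that $\Phi$ vanishes on the group $\alpha(N)$. Comparing $\Phi(m)$ with $\Phi(2m)$ shows that its linear and quadratic parts vanish there separately. By polarization, both vanish on the span $M$.

Take $i=(\tau,\chi)\in\mathcal T$. If $\tau$ is mixed, the quadratic part is non-zero by Proposition 3.3.1(2). If $V_\tau=0$, then $\xi_i=(0,u_i)$, so $u_i\ne0$ on $V'_\tau$. If $V'_\tau=0$, then likewise $u'_i\ne0$ on $V_\tau$. Each case is a contradiction. ∎

**Proof of Theorem 5.1.1.** For each $i=(\tau,\chi)$ with $\chi\in\Sigma$ and $\operatorname{Sel}_\tau(\chi)\ne0$, choose a basis $(\xi_{ij})_j$ of this space. By Proposition 4.2.1 we can also choose a non-zero $\eta_i\in\operatorname{Sel}'_\tau(\chi^{-1})$.

Proposition 5.2.1 attaches elements $\sigma_{ij}$ and $h_{ij}$ to each pair $(\xi_{ij},\eta_i)$. There are $\sum_\chi r(\chi)$ such pairs, and every $\operatorname{rec}h_{ij}$ is annihilated by $\bigcap_\chi H(\chi)$. So it suffices to show that the elements $\operatorname{rec}h_{ij}\in\Pi\otimes E$ are linearly independent.

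Suppose $\sum\lambda_{ij}\operatorname{rec}h_{ij}=0$. By the exact sequence (2), the element $\sum\lambda_{ij}h_{ij}$ comes from $\widehat{K^\times}\otimes E$. Look at its component at $v_0$, and recall that $\mathbb U(K)\to\mathbb U(K_{v_0})$ is injective. We find that $\sum\lambda_{ij}\sigma_{ij}$ is fixed by all of $G$.

Put $\xi_i=\sum_j\lambda_{ij}\xi_{ij}$. Then $\sum_ic_{\xi_i,\eta_i}=0$. Proposition 5.3.1 forces every $\xi_i$ to vanish, so all $\lambda_{ij}$ are zero. ∎

## 6. The structure of the dual Selmer group

### 6.1. Counting obstructions inside $\mathcal L$

Let $H_{\mathcal L}\subset H_S$ consist of the homomorphisms factoring through $\operatorname{Gal}(\mathcal L/K)$. It has finite codimension. It is the union of the spaces $\operatorname{Hom}(\operatorname{Gal}(L'/K),E)$, where $L'$ runs over the $\mathbb Z_p^{d'}$-extensions inside $\mathcal L$. Let $n(\chi)$ be the codimension of $H(\chi)\cap H_{\mathcal L}$ in $H_{\mathcal L}$.

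**Lemma 6.1.1.** *For fixed $L$, we have $n(\chi)\ge r(\chi)$ for all but countably many admissible characters of $\Gamma$.*

*Proof.* Let $k$ be the codimension of $H_{\mathcal L}$. If there were uncountably many exceptions, we could choose a set $\Sigma$ of $k+1$ of them in general position. Then $\bigcap_\Sigma H(\chi)$ would have codimension at most
$$k+\sum_\Sigma\bigl(r(\chi)-1\bigr)<\sum_\Sigma r(\chi).$$
This contradicts Theorem 5.1.1. ∎

### 6.2. The case of large extensions

Fix $E$ as in §2.3, and put $Y_L=\bigoplus_\tau X_\tau$. Characters may take values in finite extensions of $E$.

By Proposition 4.1.1, the fibre of $Y_L$ at an admissible $\chi$ has dimension $r(\chi)$. Moreover, a homomorphism $\rho$ of $\Gamma$ lies in $H(\chi)$ exactly when every linear form on this fibre extends to the first-order neighbourhood $\chi(1+\epsilon\rho)$.

**Proof of Theorem 1.1.** It suffices to prove that, for large $L$,
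$$Y_L\text{ has length at most }1\text{ at every height one prime of }\Lambda_E.\tag{7}$$
Indeed, let $\mathfrak P$ be a prime of $\Lambda_E$ above $\mathfrak p$. By (7), the localization of $X_p(A/L)\otimes E$ at $\mathfrak P$ is the standard module of a single factor $M_{n_\tau}(k(\mathfrak P))$. The theorem follows by faithful flatness.

We may assume **(L)** throughout.

*Step 1: the module is torsion.* The rank of $Y_L$ is the minimum of $r(\chi)$ over the admissible characters of $\Gamma$. It does not increase with $L$, so it has a constant value $r$ for large $L$.

Fix such an $L$. Uncountably many admissible characters of $\Gamma$ have $r(\chi)=r$. At each of them, $Y_{L'}$ is free for every $L'\supset L$, and therefore $n(\chi)=0$. Lemma 6.1.1 gives $r=0$.

*Step 2: the components of the support stabilize.* Let $\pi$ be a uniformizer of $\mathcal O$. In $\mathcal O[[\Gamma]]$ write $c_{A/L}=\pi^{m_L}f_L$, with $\pi\nmid f_L$.

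By Proposition 4.1.2, $m_L$ does not increase with $L$, so we may assume it is constant. Then the image of $f_{L'}$ divides $f_L$ for $L'\supset L$.

Non-units specialize to non-units. So the number of irreducible factors of $f_L$, counted with multiplicity, does not increase either. Once it is constant, $f_{L'}$ specializes to $f_L$ up to a unit, and its irreducible factors specialize to irreducible elements.

The number of distinct factors is now non-decreasing and bounded, so we may assume that it too is constant. Specialization is then a bijection between the prime factors of $f_{L'}$ and those of $f_L$. It remains to prove (7) along each of finitely many compatible systems $(g_L)$ of prime factors.

*Step 3: the module is cyclic along $(g_L)$.* The generic fibre dimension of $Y_L$ on the hypersurface $g_L=0$ is the minimum of $r(\chi)$ over its admissible characters. It does not increase with $L$, so we may assume it has a constant value $r\ge1$.

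Fix $L$. Uncountably many admissible $\chi$ on this hypersurface have $r(\chi)=r$. By Lemma 6.1.1, we can choose one with $n(\chi)\ge r$.

For every $L'\supset L$, the module $Y_{L'}/g_{L'}Y_{L'}$ is free at $\chi$ over the integral hypersurface $g_{L'}=0$. So every Selmer class lifts along each $\rho$ for which $\chi(1+\epsilon\rho)$ kills $g_{L'}$. This is a single linear condition on $\rho\in\operatorname{Hom}(\operatorname{Gal}(L'/K),E(\chi))$.

Since $L'$ is arbitrary, $n(\chi)\le1$. Therefore $r=n(\chi)=1$.

*Step 4: the multiplicity is one.* Keep the same $\chi$. Choose $\rho\in H_{\mathcal L}$ outside $H(\chi)$, and let $L'\supset L$ be any extension through which $\rho$ factors.

At $\chi$, the module $Y_{L'}$ is cyclic, say with annihilator $I$. If its length at $(g_{L'})$ were at least $2$, we would have $I\subset(g_{L'}^2)$. Then $\chi(1+\epsilon\rho)$ would kill $I$, and $\rho$ would lie in $H(\chi)$. Hence the length is $1$, which proves (7) for all large extensions. ∎

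### 6.3. The case of $\mathbb Z_p$-extensions

**Proof of Theorem 1.4.** By (7), there are a squarefree $f\in\Lambda_E$ and a closed set $Z$ of codimension at least $2$ with the following property. Outside $Z$, the module $Y_L$ is locally isomorphic to $\Lambda_E/(f)$, and the hypersurface $f=0$ is smooth.

On characters of infinite order, consider the analytic map
$$\ell(\chi)=[\log\chi]\in\mathbb P^{d-1}.$$
It sends each infinite order character of $\operatorname{Gal}(L_1/K)$ to the point representing $L_1$. The kernel of its differential at $\chi$ is the direction $\log\chi$.

Let $Z'$ be the union of $Z$ and the critical locus of $\ell$ on the smooth part of $f=0$, with the characters of finite order removed. Fix a finite extension $E'$ of $E$. The $E'$-points of $Z'$ form a countable union of analytic manifolds, on each of which $\ell$ has constant rank at most $d-2$.

By the constant rank theorem, their image is covered by countably many zero sets of non-zero analytic functions on small balls. Each such zero set meets $\mathbb P^{d-1}(\mathbb Q_p)$ in a set of measure zero, and there are only countably many $E'$. So almost every $L_1$ lies outside $\ell(Z')$. Almost every $L_1$ is also ramified at all places of $S$.

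For such an $L_1$, every character $\chi$ of infinite order is admissible and lies outside $Z'$. Thus $r(\chi)\le1$. If $r(\chi)=1$, the direction of $L_1$ is transversal to $f=0$ at $\chi$, so it does not belong to $H(\chi)$.

Proposition 4.1.1, applied to $L_1$, now shows that $Y_{L_1}$ has length at most $1$ at every character of infinite order. We conclude as at the start of the proof of Theorem 1.1. ∎

## 7. Open questions

Assume that $\operatorname{End}_K(A)=\mathbb Z$ and that the element $f$ of Corollary 1.2 is not a unit. Is $f$ irreducible for large $L$? Our argument sees only points of characteristic zero. It does not exclude two components which meet only in the fibre $p=0$.

Can $L_0$ be bounded in terms of $A$ and $S$? This would require an effective form of Theorem 5.1.1.

## References

[ABBL] B. Anglès, A. Bandini, F. Bars, I. Longhi, *Iwasawa main conjecture for the Carlitz cyclotomic extension and applications*, Math. Ann. 376 (2020).

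[DA] M. D'Addezio, *Parabolicity conjecture of F-isocrystals*, Ann. of Math. 198 (2023).

[DvH] M. D'Addezio, P. van Hoften, *Hecke orbits on Shimura varieties of Hodge type*, arXiv:2205.10344.

[dJ] A. J. de Jong, *Homomorphisms of Barsotti–Tate groups and crystals in positive characteristic*, Invent. Math. 134 (1998).

[FC] G. Faltings, C.-L. Chai, *Degeneration of abelian varieties*, Springer, 1990.

[Gr] R. Greenberg, *Iwasawa theory for elliptic curves*, in Lecture Notes in Math. 1716, Springer, 1999.

[HS] G. Hochschild, J.-P. Serre, *Cohomology of Lie algebras*, Ann. of Math. 57 (1953).

[KT] K. Kato, F. Trihan, *On the conjectures of Birch and Swinnerton-Dyer in characteristic p > 0*, Invent. Math. 153 (2003).

[Ke] K. S. Kedlaya, *Full faithfulness for overconvergent F-isocrystals*, in Geometric aspects of Dwork theory, de Gruyter, 2004.

[LLTT] K. F. Lai, I. Longhi, K.-S. Tan, F. Trihan, *On the Iwasawa Main conjecture of abelian varieties over function fields*, arXiv:1205.5945.

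[La] M. Lazard, *Groupes analytiques p-adiques*, Publ. Math. IHÉS 26 (1965).

[Mi] J. S. Milne, *Arithmetic duality theorems*, Academic Press, 1986.

[Ne] J. Nekovář, *On p-adic height pairings*, in Séminaire de Théorie des Nombres, Paris 1990–91, Birkhäuser, 1993.

[OT] T. Ochiai, F. Trihan, *On the Selmer groups of abelian varieties over function fields of characteristic p > 0*, Math. Proc. Cambridge Philos. Soc. 146 (2009).

[Pá] A. Pál, *The p-adic monodromy group of abelian varieties over global function fields of characteristic p*, Doc. Math. 27 (2022).

[Pap] M. A. Papanikolas, *Canonical heights on elliptic curves in characteristic p*, Compositio Math. 122 (2000).

[PR] B. Perrin-Riou, *Théorie d'Iwasawa et hauteurs p-adiques*, Invent. Math. 109 (1992).

[Ri] K. A. Ribet, *Kummer theory on extensions of abelian varieties by tori*, Duke Math. J. 46 (1979).

[Sch] P. Schneider, *p-adic height pairings II*, Invent. Math. 79 (1985).

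[Ta1] K.-S. Tan, *A generalized Mazur's theorem and its applications*, Trans. Amer. Math. Soc. 362 (2010).

[Ta2] K.-S. Tan, *Selmer groups over $\mathbb Z_p^d$-extensions*, Math. Ann. 359 (2014).

[Ta3] K.-S. Tan, *p-adic L-functions for elliptic curves over global function fields*, arXiv:2603.10576.

[TTT] K.-S. Tan, F. Trihan, K.-W. Tsoi, *Iwasawa Main Conjecture for ordinary semistable elliptic curves over global function fields*, arXiv:2603.11615.

[TV] F. Trihan, D. Vauclair, *On the non commutative Iwasawa main conjecture for abelian varieties over function fields*, Doc. Math. 26 (2021).

[Ts1] N. Tsuzuki, *Finite local monodromy of overconvergent unit-root F-isocrystals on a curve*, Amer. J. Math. 120 (1998).

[Ts2] N. Tsuzuki, *Minimal slope conjecture of F-isocrystals*, Invent. Math. 231 (2023).

[Vo] J. F. Voloch, *Diophantine approximation on abelian varieties in characteristic p*, Amer. J. Math. 117 (1995).
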